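\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm,hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{case*}{Case}
\numberwithin{equation}{section}
\newcommand{\AVC}{\text{AVC}}
\newcommand{\T}{\mathcal{T}}

\title{Tilings of the Sphere by Congruent Curvilinear Quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the edge-to-edge tilings of the sphere by congruent quadrilaterals whose sides need not be geodesic. No condition is placed on which sides are equal. Every such tiling is an earth map tiling, or comes from a geodesic tiling by bending the edges while the vertices stay fixed. We determine exactly which geodesic tilings can be bent, and which curves can be used.
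\end{abstract}

\tableofcontents

\section{Introduction}

In this paper a \textit{tiling} is an edge-to-edge tiling of the unit sphere by congruent polygons, with all vertices of degree $\ge3$. It is \textit{straight} if its edges are arcs of great circles. The classification of straight tilings by triangles was begun by Sommerville \cite{so} and finished by Ueno and Agaoka \cite{ua}. Sakano and Akama \cite{sa} treated kites and rhombi. Quadrilaterals with exactly two equal edges ($\bm{a^2bc}$) were treated by Cheung and Luk \cite{cl} and by Liao, Qian, Wang and Xu \cite{lqwx1}. The last quadrilateral case $\bm{a^3b}$ was settled in \cite{cly} and in \cite{lw,lqwx3}, and the pentagons have also been completed (see \cite{ly}).

Much less is known when the edges may be curved. Jin, Lu, Wang, Wu and Yan \cite{jlwwy} asked whether some curvilinear tilings are essentially different from straight ones, and showed that this does not happen for triangles. Sun and Yan \cite{sy} studied tilings of closed surfaces by the polygons with the largest possible number of asymmetric sides. To our knowledge, the classification for curvilinear quadrilaterals has remained open. One difficulty is that the geodesics joining the four corners of a tile may cross. Another is that the straight classification discards many patterns by geometric arguments which do not apply to curved tiles.

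We classify the tilings by all curvilinear quadrilaterals. The tile has corners $A,B,C,D$ with angles $\alpha,\beta,\gamma,\delta$, and $\alpha\beta^2$ denotes a vertex with one $\alpha$ and two $\beta$. In an $\bm{a^3b}$ tile the exceptional side is $CD$. A \textit{bending} of a straight tiling changes the sides of the tile, but keeps its corners and the isometries that place its copies. The \textit{earth map tilings} have $f$ tiles and vertices $\beta\gamma\delta,\alpha^{f/2}$. Precise definitions are in Section \ref{SecNot}.

\begin{theorem*}
Every tiling of the sphere by congruent curvilinear quadrilaterals is an earth map tiling or a bending of a straight tiling. If the tile has a curved side, then the tiling is an earth map tiling or a bending of one of the following:
\begin{enumerate}
\item a tiling by kites (convex or not) or rhombi;
\item a quadrilateral subdivision of the cube, with vertices $\alpha^3,\beta^2\delta^2,\gamma^4$;
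\item a flip modification of an $\bm{a^3b}$ earth map tiling;
\item one of five sporadic $\bm{a^3b}$ tilings, with vertices
\begin{align}
&\{\beta\gamma^2,\alpha\beta\delta^2,\alpha^{f/4}\}, && f=12,16, \label{S1}\\
&\{\beta\delta^2,\alpha\beta\gamma^2,\alpha^4\}, && f=16 \text{ (two tilings)}, \label{S2}\\
&\{\alpha\beta^2,\alpha^2\gamma\delta,\gamma^2\delta^2\}, && f=16. \label{S3}
\end{align}
\end{enumerate}
Conversely, every tiling in this list, and every straight earth map tiling, has bendings with curved sides. For each even $f\ge6$, some earth map tilings with $f$ tiles are not bendings of straight tilings.
\end{theorem*}

In particular, curved edges produce no new combinatorial type, which answers the question of \cite{jlwwy} for quadrilaterals. The main theorem of \cite{cl} extends as follows.

\begin{cor}
A tiling by curvilinear quadrilaterals with exactly two congruent sides is straight, or an earth map tiling, or a bending of a quadrilateral subdivision of the cube. No edge can be bent in the $(\frac f4,4)$-earth map tilings of \cite{cl}, in their flip modifications, or in the subdivision of the triangular prism.
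\end{cor}

The first sentence of the theorem is proved without any earlier classification. The list of straight $\bm{a^3b}$ tilings is used afterwards, to identify the straightened tilings. Proposition \ref{BendProp} describes all the bendings of a straight tiling with labelled tiles. A kite or rhombus tiling can be labelled in many ways, and we do not count the labellings up to isomorphism.

\section{Basic Techniques}

\subsection{Notations and Conventions}\label{SecNot}

\subsubsection*{Tiles and angles}

A \textit{curvilinear quadrilateral} is a closed topological disc $P$ in the sphere, whose boundary is divided by four distinct corners $A,B,C,D$ into four \textit{sides}. Each side is a finite union of regular $C^1$ arcs. It is \textit{straight} if it lies on a great circle, and \textit{curved} otherwise. We orient the sphere so that $P$ is on the left of $A\to B\to C\to D$. We write $|XY|$ for distance. The \textit{chord} of two non-antipodal points is the shortest arc between them.

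A tiling is a family $\T=\{g_1P,\dots,g_fP\}$, with $g_i\in O(3)$ and $g_1=\mathrm{id}$. The images of the corners, the sides and $P$ must be the vertices, edges and faces of a cell decomposition of the sphere, with all degrees $\ge3$. We fix the $g_i$, so that all tiles are labelled. If $P$ has symmetries, any choice will do.

Choose a radius so small that the circle of that radius about each vertex meets every edge at the vertex once, and meets no other edge. The \textit{angles} $\alpha,\beta,\gamma,\delta$ are the angular sizes of the arcs of these circles inside $P$. A similar device appears in \cite{jlwwy}. The angles are positive, even at a cusp. They add up to $2\pi$ at each vertex, and have their usual values between straight sides.

As in \cite{cl}, $\AVC\equiv\{\cdots\}$ gives the exact list of vertices, $\#$ counts angles or vertices in the tiling, and $\#_\nu$ counts angles at the vertex $\nu$. We write $\theta\vert\varphi$ for two angles which meet along an edge at one of its ends.

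\subsubsection*{Sides and edges}

An arc has two ends and two \textit{banks}, left and right. An isometry that preserves an arc and both its ends fixes it pointwise. It is therefore the identity, unless the arc is straight. So a curved arc has at most one nontrivial symmetry, which exchanges the ends. This is either a reflection, which preserves the banks, or a half-turn, which exchanges them. In the second case the arc is \textit{$r$-symmetric}, and its \textit{centre} is the point of the arc fixed by the half-turn. This division of arcs is taken from \cite{jlwwy}.

Sides $s,s'$ of $P$ are \textit{glued} if $g_is=g_js'$ for some $i\ne j$. Then $g_j^{-1}g_i$ is a \textit{gluing map} from $s$ to $s'$. Gluing generates an equivalence relation, which divides the sides into \textit{classes}. Sides in one class are congruent arcs.

Suppose an edge is the same side $s$ of both its tiles. If the gluing map exchanges the ends of $s$, then it is a half-turn, since it also exchanges the banks. We call the edge a \textit{half-turn edge}. Otherwise we call it a \textit{mirror edge}. Then $s$ is straight and the gluing map is the reflection in its great circle. Since tiles do not overlap, the interior of $P$ misses this circle. Hence \textit{if $s$ occurs as a mirror edge, then $P$ lies in a closed hemisphere bounded by the great circle of $s$.}

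\subsubsection*{Bendings and earth map tilings}

A quadrilateral $Q$ with the same corners as $P$ \textit{fits} $\T$ if every equality $g_is=g_js'$ also holds for the corresponding sides of $Q$. Suppose moreover that $Q$ is straight, and that $\{g_iQ\}$ is a tiling with the same incidences as $\T$. Then $\T$ is a \textit{bending} of $\{g_iQ\}$, and we say that $\T$ \textit{can be straightened}.

We call $\T$ an \textit{earth map tiling} if, after renaming the corners of $P$ if necessary, the following hold:
\begin{itemize}
\item $\AVC\equiv\{\beta\gamma\delta,\alpha^{f/2}\}$;
\item each edge at $\alpha^{f/2}$ glues $AB$ to $AD$;
\item all other edges are half-turn edges.
\end{itemize}
The gluing maps are then a rotation by $4\pi/f$ about $A$ and two half-turns whose product is this rotation. The tiling is the orbit of $P$ under the dihedral rotation group $D_{f/2}$ which they generate.

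\subsection{Combinatorics}

Let $v$ be the number of vertices, and $v_h$ the number of degree $h$. Euler's formula gives
\[
v=f+2,\qquad v_3=8+\sum_{h\ge4}(h-4)v_h,\qquad f=6+\sum_{h\ge4}(h-3)v_h .
\]
Each angle occurs $f$ times, so
\begin{equation}\label{QuadSum}
\alpha+\beta+\gamma+\delta=2\pi+\frac{4\pi}{f}.
\end{equation}
In particular, no vertex contains all four angles. All faces have four sides, so the graph of the tiling is bipartite.

\begin{lem}\label{TypeLem}
After renaming the corners, the classes form one of the following types:
\begin{itemize}
\item kite type: $\{AB,AD\},\{CB,CD\}$, or a single class;
\item type $\bm{a^2bc}$: $\{AB,AD\},\{BC\},\{CD\}$;
\item type $\bm{a^3b}$: $\{DA,AB,BC\},\{CD\}$.
\end{itemize}
\end{lem}

\begin{proof}
These are the partitions in which some two adjacent sides share a class. For any other partition, edges from $\{AB,CD\}$ and from $\{BC,DA\}$ alternate around every vertex. This contradicts $v_3>0$.
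\end{proof}

In the last two types, the members of the class of $AB$ are the \textit{$\bm a$-sides}, and they give the \textit{$\bm a$-edges}. ``Up to symmetry'' refers to the exchange $B\leftrightarrow D$ in type $\bm{a^2bc}$, and to $(A,D)\leftrightarrow(B,C)$ in type $\bm{a^3b}$.

When $CD$ is a class by itself, $f$ is even, and $\#_\nu\gamma+\#_\nu\delta$ is twice the number of $CD$-edges at $\nu$. In type $\bm{a^2bc}$, it follows that $\#_\nu\beta,\#_\nu\gamma,\#_\nu\delta$ have the same parity. This is the Parity Lemma of \cite{cl}. Moreover $\alpha$ and $\gamma$ cannot be neighbours in that type, so its degree $3$ vertices are among $\alpha^3,\alpha\beta^2,\alpha\delta^2,\beta\gamma\delta$.

The next lemma shows that a curved class imposes a linear relation on all the vertices. Its first part is the pairing lemma of \cite{jlwwy}. The relations play a role like that of the Irrational Angle Lemma in \cite{lqwx3}.

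\begin{lem}[Sign Lemma]\label{SignLem}
\leavevmode
\begin{enumerate}
\item Suppose the sides in a class are copies of a curved arc $e$ which is not $r$-symmetric. Then $P$ lies on one bank of $e$ for exactly half of these sides.
\item In type $\bm{a^2bc}$ with curved $\bm a$-sides, either $\#_\nu\beta=\#_\nu\delta$ for all $\nu$, or $\#_\nu\beta+\#_\nu\delta=2\#_\nu\alpha$ for all $\nu$.
\item In type $\bm{a^3b}$, curved $\bm a$-sides are $r$-symmetric. They carry arrows such that the two arrows along every $\bm a$-edge are opposite. Up to symmetry and reversal of all arrows, there are three patterns, each with a relation valid for all $\nu$:
\begin{align*}
\mathrm{(I)}&\quad D\to A\to B\to C, & \#_\nu\gamma&=\#_\nu\delta;\\
\mathrm{(II)}&\quad D\to A\to B\leftarrow C, & \#_\nu\gamma+\#_\nu\delta&=2\#_\nu\beta;\\
\mathrm{(III)}&\quad D\to A\leftarrow B\to C, & \#_\nu\delta+2\#_\nu\beta&=\#_\nu\gamma+2\#_\nu\alpha.
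\end{align*}
In pattern $\mathrm{(I)}$ the three $\bm a$-sides are congruent by rotations.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a class with curved model arc $e$. A \textit{flag} is a side in the class together with one of its ends. Using the bank on which $P$ lies, a flag determines a pair (end, bank) of $e$, up to the symmetry of $e$.

If $e$ is not $r$-symmetric, we give the flag a sign $\pm1$ according to the bank. The two flags of a side then have equal signs. If $e$ is $r$-symmetric, the four pairs form two orbits, and we give the sign according to the orbit. The two flags of a side then have opposite signs, and we draw an arrow from the positive end to the negative end.

In both cases, changing only the bank changes the sign. So the two flags at one end of an edge have opposite signs, and the signs at each vertex add up to $0$. Summing over all vertices proves (1).

For (2), the total signs at $(A,B,D)$ are $\pm(0,1,-1)$ or $\pm(-2,1,1)$. For (3), a class of size three is $r$-symmetric by (1), and the relations say that the signs add up to $0$. In pattern (I), the sides are matched by isometries preserving both the direction and the left bank. These are rotations.
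\end{proof}

\subsection{Anglewise Vertex Combinations ($\AVC$)}

\begin{lem}\label{EMTLem}
If $CD$ is a class by itself and the only vertices are $\beta\gamma\delta$ and $\alpha^k$, then $\T$ is an earth map tiling.
\end{lem}

\begin{proof}
By \eqref{QuadSum}, $k=f/2$. There is no $\beta\vert\beta$ or $\delta\vert\delta$, so each edge at $\alpha^k$ glues $AB$ to $AD$. This accounts for all sides $AB$ and $AD$. Thus $BC$ and $CD$ are glued to themselves. There is no $\gamma\vert\gamma$, so they give half-turn edges.
\end{proof}

\begin{lem}\label{EqualLem}
Suppose $CD$ is a class by itself and $\#_\nu\gamma=\#_\nu\delta$ for all $\nu$. If neither $\alpha\gamma\delta$ nor $\beta\gamma\delta$ is a vertex, then $\T$ has type $\bm{a^3b}$, its $\bm a$-sides are straight, and up to symmetry
\[
f=16,\quad \AVC\equiv\{\alpha\beta^2,\alpha^2\gamma\delta,\gamma^2\delta^2\},\quad
\alpha=\frac\pi2,\quad\beta=\frac{3\pi}4,\quad\gamma+\delta=\pi .
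\]
\end{lem}

\begin{proof}
Every vertex is $\alpha^k\beta^l(\gamma\delta)^m$. The sum of $3-k-l-m$ over the vertices is $3(f+2)-3f>0$. So some vertex has $k+l+m\le2$, and by the hypothesis it is $\gamma^2\delta^2$. Hence
\[
\gamma+\delta=\pi,\qquad \alpha+\beta=\pi+\frac{4\pi}f .
\]
Exchanging $(A,D)$ with $(B,C)$ if necessary, we assume $\beta\ge\alpha$. Then $\beta>\frac\pi2$, so the vertices containing $\gamma$ can only be $\gamma^2\delta^2$ and $\alpha^k\gamma\delta$ with $k\ge2$.

Call an edge \textit{mixed} if it glues $AB$ to $DA$ or $BC$. A degree $3$ vertex consists of angles $\alpha,\beta$, and each of them has exactly one side $AB$. Since $3$ is odd, the vertex has a mixed edge. At the other end of this edge, $\alpha$ or $\beta$ is next to $\gamma$ or $\delta$. That end is therefore $\alpha^k\gamma\delta$, and the edge is its $\alpha\vert\gamma$ or its $\alpha\vert\delta$. We get
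\begin{equation}\label{Mixed}
\alpha=\frac\pi k\le\frac\pi2,\qquad v_3\le2\,\#\alpha^k\gamma\delta .
\end{equation}
In particular, $\alpha^3$ is not a vertex.

\begin{case*}[$\alpha^2\beta$]
Then $\beta\ge\pi$, so $\alpha^2\beta$ is the only vertex with $\beta$. This gives $\#\alpha\ge2\#\beta$, a contradiction.
\end{case*}

\begin{case*}[$\beta^3$]
Then $\beta=\frac{2\pi}3$ and $\alpha>\frac\pi3$, so $\alpha=\frac\pi2$. No vertex contains both $\alpha$ and $\beta$. A mixed edge from $\beta^3$ is $BA$ of a tile $T_1$ and $BC$ of a tile $T_2$. Its other end consists of $\alpha,\gamma,\delta,\alpha$, in successive tiles $T_1,T_2,T_3,T_4$. The side $DA$ of $T_3$ is not glued to $AB$ of $T_4$, since that would give $\alpha\vert\beta$. So $AB$ of $T_4$ is glued to $AD$ of $T_1$. This gives $\beta\vert\delta$, a contradiction.
\end{case*}

\begin{case*}[$\alpha\beta^2$]
Then $\beta=\pi-\frac\pi{2k}$ and $f=8k$. By the angle values, $\alpha\beta^2$ is the only vertex with $\beta$. So $v_3=\#\alpha\beta^2=4k$. There remain $4k$ angles $\alpha$, so $\#\alpha^k\gamma\delta\le4$. Now \eqref{Mixed} forces $k=2$ and $\#\alpha^2\gamma\delta=4$, which gives the stated $\AVC$.

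Equality holds in the count \eqref{Mixed}. So at each $\alpha^2\gamma\delta$, both $\alpha\vert\gamma$ and $\alpha\vert\delta$ are mixed, and the type is $\bm{a^3b}$. The edge $\alpha\vert\alpha$ is then $AD$ of both tiles. It is a mirror edge, so the $\bm a$-sides are straight.
\end{case*}
These cases cover all degree $3$ vertices.
\end{proof}

\subsection{Geometry}

\begin{lem}[Replacement Lemma]\label{RepLem}
If $Q$ fits $\T$ and has area $<8\pi/f$, then $\{g_iQ\}$ is a tiling. It is the image of $\T$ under a homeomorphism fixing all the vertices.
\end{lem}

\begin{proof}
Take a homeomorphism $h\colon P\to Q$ which fixes the corners and rescales arc length on each side. Since $Q$ fits, the maps $g_ihg_i^{-1}$ on the tiles combine into a continuous map $H$ from the sphere to itself. It preserves orientation on every tile, or reverses it on every tile. So $H$ is a local homeomorphism across each edge, and it wraps a neighbourhood of each vertex at least once around that vertex. Hence $H$ is a branched covering. If it has $d$ sheets, then $4\pi d=f\cdot\mathrm{area}(Q)<8\pi$. Thus $d=1$ and $H$ is a homeomorphism.
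\end{proof}

By Lemma \ref{TypeLem}, a class of size $\ge2$ contains two adjacent sides. The corners are distinct, so the ends of these sides are not antipodal. If these sides are straight, then they are chords, since otherwise they would meet again at the antipode of their common corner. The \textit{chord loop} is obtained from $\partial P$ by replacing each side in a class of size $\ge2$ by its chord.

\begin{lem}\label{ChordLem}
Suppose the chord loop is simple, and every side which forms a class by itself is straight. In type $\bm{a^3b}$, suppose also that each curved $\bm a$-side has its centre at the midpoint of its chord. Then $\T$ can be straightened.
\end{lem}

\begin{proof}
The \textit{area} of an oriented loop is the integral of the area form over a $2$-chain which it bounds. It is defined modulo $4\pi$ and is additive. For a simple loop it is the area of the region on the left.

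Let $\eta$ be the area of the loop formed by a model arc $e$ and its reversed chord. Replacing a side by its chord changes the area of $\partial P$ by $\pm\eta$, where the sign depends on the bank occupied by $P$. If $e$ is straight, then $\eta=0$. If $e$ is curved and not $r$-symmetric, the changes cancel by Lemma \ref{SignLem}. If $e$ is $r$-symmetric, its half-turn reverses the loop, so $2\eta=0$. The changes then cancel in a class of even size. If the centre of $e$ is the midpoint of the chord, then the loop is the difference of two loops related by the half-turn, so $\eta=0$.

Therefore, whether it is simple or not,
\begin{equation}\label{Area}
\text{the chord loop has area } \frac{4\pi}{f} \text{ modulo } 4\pi .
\end{equation}
When it is simple, the region $Q$ on its left has area $4\pi/f$. Isometries send chords to chords, so $Q$ fits and Lemma \ref{RepLem} applies.
\end{proof}

In type $\bm{a^3b}$, let $\bar\alpha,\bar\beta,\bar\gamma,\bar\delta\in[0,2\pi)$ be the angles on the left of the chord loop. Suppose the $\bm a$-sides are curved. Let $t$ be the angle from a side to its chord at the tail of its arrow, measured away from $P$. It is the same at all tails, and the corresponding angle at all heads is $-t$. So for each angle $\theta$,
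\begin{equation}\label{ChordAng}
\bar\theta\equiv\theta+t\,(\text{number of tails at }\theta-\text{number of heads at }\theta)\mod 2\pi .
\end{equation}
In particular, the chord angles satisfy the angle sum of every vertex modulo $2\pi$.

\begin{lem}\label{MirrorLem}
Let $\T$ have type $\bm{a^3b}$ with curved $\bm a$-sides. Suppose all $CD$-edges are mirror edges, some vertex has exactly one $\alpha$, and $\beta\gamma^2$ or $\beta\delta^2$ is a vertex. Then $\bar\gamma,\bar\delta\in(0,\pi)$. If also $\bar\alpha\in(0,\pi)$, then $\T$ can be straightened.
\end{lem}

\begin{proof}
The tile lies in the closed hemisphere on the left of the great circle $L$ of $CD$. If $A\in L$, then every tile has its $\alpha$ at the same vertex as its mirror image across $CD$, contrary to the hypothesis. So $A\notin L$, and similarly $B\notin L$. Hence $\bar\gamma,\bar\delta\in(0,\pi)$, and the three chords meet $L$ only at $C$ and $D$.

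The centre of an $\bm a$-side is the midpoint of its chord or the antipode of that point. The antipode is outside the hemisphere. So the condition on centres in Lemma \ref{ChordLem} holds, and so does \eqref{Area}.

Assume that $\bar\alpha\in(0,\pi)$ and that the chord loop is not simple. Adjacent chords have equal lengths and different far ends, so they meet only at their common corner. Hence the chords $DA$ and $BC$ cross at a point $X$ interior to both. The loop splits into the simple loops $XCD$ and $XAB$. Their left angles at $X$ add up to $2\pi$, because they turn there in opposite ways.

The sides of $XAB$ are shorter than $\pi$, and $\bar\alpha<\pi$. So the region on its left is a convex triangle, and $\bar\beta\in(0,\pi)$. Adding the areas on the left of the two loops gives $\bar\alpha+\bar\beta+\bar\gamma+\bar\delta$. This lies in $(0,4\pi)$, so it equals $4\pi/f$ by \eqref{Area}. But one of $\bar\beta+2\bar\gamma$ and $\bar\beta+2\bar\delta$ is a positive multiple of $2\pi$. So the sum exceeds $\pi$, contradicting $f\ge6$.

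The chord loop is therefore simple, and Lemma \ref{ChordLem} applies.
\end{proof}

\section{Vertices}

\begin{proposition}\label{a2bcProp}
Let $\T$ have type $\bm{a^2bc}$ and a curved side. If $\T$ is not an earth map tiling, then both $BC$ and $CD$ occur as mirror edges, and
\[
\AVC\equiv\{\alpha^3,\beta^2\delta^2,\gamma^4\}\quad\text{or}\quad\AVC\equiv\{\alpha\beta^2,\alpha\delta^2,\gamma^{f/2}\}.
\]
\end{proposition}

\begin{proof}
We first exclude $\beta\gamma\delta$, by the argument used for straight tiles in \cite{lqwx1}. Suppose it is a vertex. By parity, a vertex with $\beta,\gamma$ and no $\delta$ contains $\beta^2\gamma^2$, which forces $\delta\ge\pi$. But its $CD$-edges have $\delta\vert\delta$ at their other ends, a contradiction. So $\beta\gamma\delta$ is the only vertex containing $\beta,\gamma$. By symmetry it is also the only one containing $\gamma,\delta$.

The $BC$-edge and the $CD$-edge at $\beta\gamma\delta$ are half-turn edges, so their other ends are again $\beta\gamma\delta$. Hence a tile touching a vertex $\beta\gamma\delta$ has all of $B,C,D$ at such vertices. This property passes to its neighbours, and so to all tiles. By Lemma \ref{EMTLem}, $\T$ is an earth map tiling, contrary to the hypothesis.

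So $\beta\gamma\delta$ is not a vertex, and neither is $\alpha\gamma\delta$. If all $CD$-edges were half-turn edges, then $\#_\nu\gamma=\#_\nu\delta$ for all $\nu$, contradicting Lemma \ref{EqualLem}. Thus $CD$ occurs as a mirror edge, and by symmetry so does $BC$. The curved sides are therefore the $\bm a$-sides, and Lemma \ref{SignLem} gives two cases.

\begin{case*}[$\#_\nu\beta=\#_\nu\delta$]
The only degree $3$ vertex is $\alpha^3$, and the degree $4$ vertices are among $\beta^2\delta^2,\gamma^4$. Give the four angles weights with sum $1$. The total weight is $f<v$, so some vertex has weight $<1$.

With weights $(\frac13,\frac5{24},\frac14,\frac5{24})$ for $(\alpha,\beta,\gamma,\delta)$, this vertex can only be $\beta^2\delta^2$. With weights $(\frac13,\frac14,\frac16,\frac14)$ it can only be $\gamma^4$, because parity excludes $\beta\gamma^4,\gamma^4\delta,\gamma^5$. Hence $\alpha=\frac{2\pi}3$, $\beta+\delta=\pi$ and $\gamma=\frac\pi2$. A vertex $\alpha^k(\beta\delta)^m\gamma^n$ now satisfies $4k+6m+3n=12$ with $m\equiv n$ modulo $2$. This gives the first $\AVC$.
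\end{case*}

\begin{case*}[$\#_\nu\beta+\#_\nu\delta=2\#_\nu\alpha$]
A degree $3$ vertex is $\alpha\beta^2$ or $\alpha\delta^2$. Up to symmetry, let $\alpha\beta^2$ be a vertex. Any vertex with $\beta$ or $\delta$ contains $\alpha$. It cannot contain all four angles, so its numbers of $\beta,\gamma,\delta$ are even. By $\alpha\beta^2$ and \eqref{QuadSum}, we have $\alpha+2\gamma+2\delta>2\pi$. So the vertices are $\alpha\beta^2$, $\alpha^k\delta^{2k}$ and $\gamma^n$ with $n\ge4$. Counting them gives
\[
f+2=\frac f2+\frac f{2k}+\frac fn .
\]
Hence $k=1$ and $n=f/2$.
\end{case*}
This proves the proposition.
\end{proof}

\begin{proposition}\label{IIProp}
Let $\T$ have pattern $\mathrm{(II)}$. If $\T$ is not an earth map tiling, then
\[
\AVC\equiv\{\beta\gamma^2,\alpha\beta\delta^2,\alpha^{f/4}\}\quad\text{or}\quad\AVC\equiv\{\beta\delta^2,\alpha\beta\gamma^2,\alpha^{f/4}\}.
\]
\end{proposition}

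\begin{proof}
Each vertex has as many $\beta$ as $CD$-edges. Group each $\beta$ with the two angles at one $CD$-edge. The vertex then consists of copies of $\alpha$ and of the \textit{blocks} $\beta\gamma\delta,\beta\gamma^2,\beta\delta^2$. Since $v>\#\beta$, some vertex is $\alpha^k$. So $\alpha\le\frac{2\pi}3$, and
\[
z:=\beta+\gamma+\delta>2\pi-\alpha\ge\frac{4\pi}3 .
\]
If no $CD$-edge is a mirror edge, then all blocks are $\beta\gamma\delta$, and each is a whole vertex. This gives an earth map tiling by Lemma \ref{EMTLem}.

So both $\beta\gamma^2$ and $\beta\delta^2$ occur as blocks. Let $u\ge w$ be their angle sums, in some order. From $u+w=2z$ and $u\le2\pi$ we get
\[
w>2\pi-2\alpha\ge\frac{2\pi}3 .
\]
Hence a block with sum $\ge z$ is a whole vertex. In particular $u=2\pi$, and a vertex containing the block $\beta\gamma^2$ has no $\delta$.

By the arrows, each edge at $\alpha^k$ glues $AB$ to $AD$, and has $\beta\vert\delta$ at its other end. If every $\alpha$ were at $\alpha^k$, then every $\beta$ would be next to a $\delta$, which we have just excluded. So some vertex contains both an $\alpha$ and a block. Its blocks have sum $w$, and $w<z<u$. In particular, the block $\beta\gamma\delta$ does not occur.

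Since $w+2\alpha>2\pi$ and $2w+\alpha>2\pi$, that vertex consists of one $\alpha$ and one block. Thus $w=2\pi-\alpha>\pi$, and every block of sum $w$ lies at such a vertex. Finally, $u+w=2z$ and \eqref{QuadSum} give $\alpha=8\pi/f$.
\end{proof}

\begin{proposition}\label{IIIProp}
If $\T$ has pattern $\mathrm{(III)}$, then $\AVC\equiv\{\alpha\delta^2,\beta\gamma^2,\alpha^j\beta^j\}$ for some $j\ge2$, and $\gamma+\delta=2\pi-\frac\pi j$.
\end{proposition}

\begin{proof}
At a vertex, remove as many pairs $\alpha\beta$ and $\gamma\delta$ as possible. By the relation, the rest is a power of $\alpha\delta^2$ or of $\beta\gamma^2$. We call these four combinations blocks. A degree $3$ vertex is a single block. So up to symmetry $\alpha\delta^2$ is a vertex, and this block is always a whole vertex. The side $AB$ of its $\alpha$ is glued to $DA$, and gives $\alpha\vert\beta$ at the other end. So the block $\alpha\beta$ occurs.

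By \eqref{QuadSum} and $\alpha+2\delta=2\pi$, we have
\[
(\alpha+\beta)+(\gamma+\delta)>2\pi,\qquad(\alpha+\beta)+(\beta+2\gamma)>2\pi .
\]
Hence a vertex with the block $\alpha\beta$ is $\alpha^j\beta^j$, with $j\ge2$. Then $\alpha+\beta\le\pi$, so the blocks $\gamma\delta$ and $\beta\gamma^2$ have sums $>\pi$. Neither can share a vertex with another block. Therefore $\gamma\delta$ does not occur, and $\beta\gamma^2$ is a vertex. The three angle sums give the value of $\gamma+\delta$.
\end{proof}

We call a tiling of type $\bm{a^3b}$ \textit{balanced} if it has pattern (I), or if $CD$ is its only curved side. In the second case all $CD$-edges are half-turn edges. So in both cases $\#_\nu\gamma=\#_\nu\delta$ for all $\nu$.

Suppose a balanced tiling has the vertex $\beta\gamma\delta$ and is not an earth map tiling. Then $\alpha=4\pi/f$. Besides $\beta\gamma\delta$ and possibly $\alpha^{f/2}$, the vertices have the forms
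\begin{equation}\label{Forms}
\alpha^k\beta^l\ \ (k\ge0,\ l\ge1),\qquad \alpha^k(\gamma\delta)^m\ \ (k\ge0,\ m\ge1).
\end{equation}
Both forms occur, by Lemma \ref{EMTLem} and $\#\beta=\#\gamma$.

\begin{proposition}\label{IProp}
Let $\T$ have pattern $\mathrm{(I)}$ and the vertex $\beta\gamma\delta$, and not be an earth map tiling. Then all $CD$-edges are half-turn edges, and $\theta:=\min(\beta,2\pi-\beta)$ equals $2\pi/m$ for an integer $m\ge2$. Moreover, there is an $\bm a$-edge $e_0$ from whose two ends $\bm a$-edges $e_{-1},e_1$ leave at angle $\theta$, measured on the same bank of $e_0$.
\end{proposition}

\begin{proof}
By the arrows, the $\bm a$-edges and the angles at their ends are as follows.
\[
\begin{array}{c|c||c|c}
\text{sides}&\text{ends}&\text{sides}&\text{ends}\\\hline
DA,\ AB&\alpha\vert\alpha,\ \ \beta\vert\delta & DA,\ DA&\alpha\vert\delta,\ \ \alpha\vert\delta\\
AB,\ BC&\beta\vert\beta,\ \ \alpha\vert\gamma & AB,\ AB&\alpha\vert\beta,\ \ \alpha\vert\beta\\
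DA,\ BC&\alpha\vert\beta,\ \ \gamma\vert\delta & BC,\ BC&\beta\vert\gamma,\ \ \beta\vert\gamma
\end{array}
\]

\begin{case*}[$\beta\ge\pi$]
No vertex has two $\beta$, so there is no $\alpha\vert\gamma$. At $\alpha^k(\gamma\delta)^m$, each $\gamma$ therefore meets a $\delta$ along an $\bm a$-edge. This uses all the $\delta$, so $k=0$. The vertices \eqref{Forms} are thus $(\gamma\delta)^m$ and $\alpha^s\beta$, where $m,s\ge2$ and
\[
\theta=\gamma+\delta=s\alpha=\frac{2\pi}m .
\]

Suppose $CD$ of some tile is a mirror edge. Then both its ends are $(\gamma\delta)^m$. By the table, the tile has $\alpha\vert\beta$ at $A$ along $DA$, and at $B$ along $BC$. Both these vertices are $\alpha^s\beta$. So at $B$ there is also $\alpha\vert\beta$ along $AB$, and $AB$ is a half-turn edge. Then the $\alpha$ at $A$ lies between two $\beta$, a contradiction.

Let $e_0$ be an $\bm a$-edge at $(\gamma\delta)^m$, and take the bank on which it is the side $DA$. Starting from $e_0$ on this bank, we see $\delta,\gamma$ at one end, and $s$ copies of $\alpha$ at the other.
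\end{case*}

\begin{case*}[$\beta<\pi$]
Then $\gamma+\delta>\pi$, so a vertex has at most one $\gamma$ and one $\delta$. Hence no $CD$-edge is a mirror edge. Also no $\bm a$-edge has $\gamma\vert\delta$, so $DA$ is not glued to $BC$.

Walk around $\alpha^k\beta^l$, entering each angle through the side whose arrow points into the vertex. A step from $\beta$ to $\alpha$ would glue $BC$ to $DA$. So $k=0$. The vertices \eqref{Forms} are thus $\beta^m$ and $\alpha^s\gamma\delta$, where $\theta=\beta=s\alpha=2\pi/m$.

Let $e_0$ be an edge at $\beta^m$, and take the bank on which it is the side $AB$. Its other end has $\alpha\vert\gamma$. Starting from $e_0$ on this bank, we see $\beta$ at one end, and $s$ copies of $\alpha$ at the other.
\end{case*}
In both cases these angles end at the required edges $e_{-1},e_1$.
\end{proof}

\section{Tilings}

We first straighten all tilings other than the earth map tilings. We then identify the resulting straight tilings.

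\subsection{Straightening}

\begin{proposition}\label{KiteProp}
A tiling of kite type is a bending of a tiling by kites or rhombi.
\end{proposition}

\begin{proof}
We have $|AB|=|AD|$ and $|CB|=|CD|$. So $A$ and $C$ lie on the great circle equidistant from $B$ and $D$. Apart from $A$ and $C$, the chords $BA,BC$ lie in one of its open hemispheres, and $DA,DC$ lie in the other. The chords $BA,BC$ meet only at $B$, because $A\ne C$. The same holds at $D$. So the chord loop is simple, and Lemma \ref{ChordLem} applies.
\end{proof}

\begin{proposition}\label{LuneProp}
A tiling of type $\bm{a^2bc}$ with a curved side is an earth map tiling, or a bending of a quadrilateral subdivision of the cube, or a bending of a kite or rhombus tiling. In the last case $BC$ and $CD$ are straight and equal.
\end{proposition}

\begin{proof}
Suppose $\T$ is not an earth map tiling. By Proposition \ref{a2bcProp}, both $BC$ and $CD$ occur as mirror edges, and $\gamma<\pi$. So $P$ lies in the lune of angle $\gamma$ whose two half circles start with $CB$ and $CD$.

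If $A$ is in the open lune, then so are the chords $AB,AD$, except for $B$ and $D$. These chords meet only at $A$, so the chord loop is simple. Otherwise, up to symmetry, $A$ lies beyond $B$ on the first half circle, and the chord $BA$ prolongs $CB$. The chord $AD$ then runs through the open lune, or it completes the boundary of the lune if $A$ or $D$ is antipodal to $C$. Again the loop is simple. By Lemma \ref{ChordLem}, $\T$ is a bending of a straight tiling with some tile $Q$.

Suppose $\AVC\equiv\{\alpha^3,\beta^2\delta^2,\gamma^4\}$. Then $f=24$. The four tiles at each $\gamma^4$ form a face with four corners $\alpha$, and these six faces meet in threes at their corners. So the tiling is the quadrilateral subdivision of the cube, as in \cite{cl}.

Suppose $\AVC\equiv\{\alpha\beta^2,\alpha\delta^2,\gamma^{f/2}\}$. Then $Q$ has equal angles at $B$ and $D$. The reflection in the bisector of its angle at $A$ exchanges $B$ with $D$, and exchanges the two distinct great circles of $BC$ and $DC$. So their common point $C$ lies on the bisector, and $Q$ is a kite or rhombus.
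\end{proof}

\begin{proposition}\label{MirrorProp}
A tiling with pattern $\mathrm{(II)}$ or $\mathrm{(III)}$ is an earth map tiling or can be straightened.
\end{proposition}

\begin{proof}
In the $\AVC$s of Propositions \ref{IIProp} and \ref{IIIProp}, no vertex has both $\gamma$ and $\delta$. So all $CD$-edges are mirror edges, and Lemma \ref{MirrorLem} applies. It remains to show $\bar\alpha\in(0,\pi)$.

In pattern (II), \eqref{ChordAng} gives $\bar\alpha=\alpha\le\frac{2\pi}3$. In pattern (III), it gives $\bar\gamma+\bar\delta\equiv2\pi-\frac\pi j$. Since $\bar\gamma,\bar\delta\in(0,\pi)$, this is an equality, and $\bar\delta>\frac\pi2$. By $\alpha\delta^2$, we get $\bar\alpha=2\pi-2\bar\delta\in(0,\pi)$.
\end{proof}

\begin{proposition}\label{BalProp}
A balanced tiling is an earth map tiling or can be straightened. Up to symmetry, it has the vertex $\beta\gamma\delta$ or the $\AVC$ in \eqref{S3}.
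\end{proposition}

\begin{proof}
The second statement is Lemma \ref{EqualLem}. Suppose $\T$ is not an earth map tiling. By Lemma \ref{EqualLem} and Proposition \ref{IProp}, all $CD$-edges are half-turn edges. Let $\rho$ be the half-turn of $CD$, and put $A^*=\rho A$ and $B^*=\rho B$. The pair $P\cup\rho P$ has the boundary walk $ABCA^*B^*D$, with angles $\alpha,\beta,\gamma+\delta$ repeated twice. Let $a=|AB|<\pi$.

Consider first \eqref{S3}, where the $\bm a$-sides are straight. The graph is bipartite, so the only possible coincidence among the six corners is $A^*=B$, together with $B^*=A$. Then the straight edges $CB$ and $CA^*$ would coincide, and $C$ would have degree $2$. So the pair is a simple polygon, with angles $\frac\pi2,\frac{3\pi}4,\pi$ repeated twice. It is therefore a convex quadrilateral, and $C,D$ are the midpoints of two opposite sides. The chord $CD$ cuts it into two halves exchanged by $\rho$. Lemma \ref{RepLem} applies to the half $ABCD$.

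Now let $\beta\gamma\delta$ be a vertex, so that $\alpha=4\pi/f$. By \eqref{ChordAng}, the chords of the six boundary edges also make the angles $\alpha,\beta,\gamma+\delta=2\pi-\beta$. Let $R$ be the rotation by $\alpha$ about $A$, so that $RB=D$. The chord paths $ABC$ and $ADB^*$ both have left angle $\beta$. Hence $RC=B^*$, and $\tau=\rho R$ exchanges $B$ and $C$. So $\tau$ is the half-turn about the midpoint of the chord $BC$. Since $R=\rho\tau$, the axis of $\tau$ is perpendicular to the axis of $R$.

Take $A$ as the north pole, and use coordinates $(x,\lambda)$ for colatitude and longitude. The midpoint of the chord $BC$ is on the equator, so
\[
B=(a,0),\qquad C=(\pi-a,\varphi),\qquad D=(a,\alpha)
\]
for some $\varphi\in(-\pi,\pi]$. The cosine law in the triangle $ABC$, at $B$ and at $A$, gives
\begin{equation}\label{Cos}
\cos\beta=-\frac{\cos a}{1-\cos a}=-\cos\varphi .
\end{equation}
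For straight tiles the first equality appears in \cite{lqwx3}. The path $ABC$ turns towards positive longitudes exactly when $\beta<\pi$, so $\varphi=\pi-\beta$. Also, \eqref{Cos} and $a<\pi$ give $\cos\beta<\frac12$.

If $f=6$, then all vertices have degree $3$, and \eqref{Forms} gives $\beta=\alpha=\frac{2\pi}3$. Otherwise $f\ge8$ and $\alpha\le\frac\pi2$.

\begin{case*}[$\cos\beta<0$]
Then $a<\frac\pi2$ and $|\varphi|<\frac\pi2$. For $f=6$ as well as for $f\ge8$, we get $|\alpha-\varphi|<\pi$. So $C$ and $D$ are not antipodal, and the longitude changes by $\alpha-\varphi$ along their chord.

Replace all four sides by chords. The chords $BC,CD$ have their midpoints on the equator, so $x$ is monotone along each. They lie in $x\ge a$, reach $x=a$ only at $B$ and $D$, and meet only at $C$. The chords $AB,AD$ lie in $x\le a$. So the loop is simple.

Its area is $\oint(1-\cos x)\,d\lambda$. The chords $AB,AD$ contribute nothing. Along each of $BC,CD$, the integral of $\cos x\,d\lambda$ vanishes by the half-turn symmetry. So the area is $\varphi+(\alpha-\varphi)=4\pi/f$, and $\T$ can be straightened by Lemma \ref{RepLem}.
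\end{case*}

\begin{case*}[$\cos\beta\ge0$, straight $\bm a$-sides]
Then $a\ge\frac\pi2$ and $|\varphi|\ge\frac\pi2\ge\alpha$. The edges $BC$ and $DB^*=R(BC)$ lie in $\pi-a\le x\le a$.

If $\varphi>0$, then $BC$ reaches longitude $\alpha$. It meets the opposite side $AD$ there, a contradiction. If $\varphi<0$, then $DB^*$ reaches longitude $0$ and meets $AB$. Distinct edges meet only at common ends, so $B^*=B$. Then $ABD$ is a cycle of length $3$, a contradiction.
\end{case*}

\begin{case*}[$\cos\beta\ge0$, pattern (I)]
Take $\theta=2\pi/m$ and $e_{-1},e_0,e_1$ from Proposition \ref{IProp}. By $0\le\cos\theta<\frac12$, we have $m=4$ or $5$. All gluing maps preserve orientation, so all $\bm a$-edges are congruent by rotations. They are $r$-symmetric, so we may choose which ends are matched. Hence $e_{-1}$ and $e_1$ are obtained by rotating $e_0$ about its ends $X$ and $Y$ through the angle $\theta$, in opposite senses.

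Let $F$ be the half-turn of $e_0$, followed by the rotation about $Y$ which takes $e_0$ to $e_1$. Then
\[
FX=Y,\qquad Fe_{-1}=e_0,\qquad Fe_0=e_1 .
\]
Let $\omega\in[0,\pi]$ be the rotation angle of $F$. Multiplying unit quaternions and using \eqref{Cos}, we get
\[
\cos^2\frac\omega2=\cos^2\frac a2\,\sin^2\frac\theta2=\frac{1-2\cos\theta}4 .
\]

If $m=4$, then $\omega=\frac{2\pi}3$. So $e_{-1}e_0e_1$ is a cycle of length $3$, a contradiction.

If $m=5$, then $\omega=\frac{4\pi}5$, and the five points $F^iX$ are distinct. Any two of the five arcs $F^ie_0$ are the image of two of $e_{-1},e_0,e_1$ under a power of $F$. So they meet only at common ends, and the five arcs form an $F$-invariant simple closed curve. It misses the two fixed points of $F$, since a fixed point would lie on all five arcs.

As $F$ has odd order, it preserves both discs bounded by the curve, and has a fixed point in each. So the curve winds once around the axis of $F$. The longitude about this axis therefore changes by $\pm\frac{2\pi}5$ along $e_0$. But $FX=Y$ makes this change $\pm\frac{4\pi}5$ modulo $2\pi$, a contradiction.
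\end{case*}
Only the first case occurs, and the proof is complete.
\end{proof}

By Lemmas \ref{TypeLem} and \ref{SignLem}, Propositions \ref{KiteProp}--\ref{BalProp} cover every tiling with a curved side. This proves the first sentence of the theorem.

\subsection{Identification}

We use the following classification, from \cite{cly} and independently \cite{lw,lqwx3}. It is stated in our labelling.

\begin{theorem*}[\cite{cly,lw,lqwx3}]
Up to symmetry, the straight tilings whose tile has side lengths $DA=AB=BC\ne CD$ are the following:
\begin{enumerate}
\item the earth map tilings and their flip modifications, which have the vertex $\beta\gamma\delta$ and in which all $CD$-edges are half-turn edges;
\item a family of rearrangements of earth map tilings, and two tilings with $f=36$, all of which have a vertex $\gamma^3\delta$ or $\gamma\delta^3$;
\item the five tilings in \eqref{S1}, \eqref{S2}, \eqref{S3};
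\item one tiling with $\AVC\equiv\{\alpha\gamma^2,\beta^2\delta^2,\alpha^4\}$, and one quadrilateral subdivision of the cube with $\AVC\equiv\{\alpha^3,\beta^2\delta^2,\gamma^4\}$.
\end{enumerate}
\end{theorem*}

Let $\T$ have a curved side and not be an earth map tiling. For the kite type and type $\bm{a^2bc}$, Propositions \ref{KiteProp} and \ref{LuneProp} give the first two items of our theorem.

In type $\bm{a^3b}$, the straightened tiling is a rhombus tiling or belongs to the list above, and it has the same $\AVC$ as $\T$. We compare the list with our $\AVC$s.
\begin{itemize}
\item In pattern (II), Proposition \ref{IIProp} leaves only \eqref{S1} and \eqref{S2}.
\item In pattern (III), Proposition \ref{IIIProp} leaves nothing.
\item A balanced tiling has $\#_\nu\gamma=\#_\nu\delta$, so Proposition \ref{BalProp} leaves only the flip modifications and \eqref{S3}.
\end{itemize}
This proves the list in our theorem.

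For the corollary, a tile with exactly two congruent sides has at least three classes. So its type is $\bm{a^2bc}$, with $BC$ and $CD$ not congruent, and Proposition \ref{LuneProp} applies. A bending of one of the other tilings named in the corollary has type $\bm{a^2bc}$ and the vertex $\alpha^2\delta^2$. By Proposition \ref{a2bcProp}, it has no curved side.

\section{Geometric Realisation}

\subsection{Bendings}

Consider a straight tiling $\{g_iQ\}$, and choose one side $s$ in each class. Let $G_s$ be the group of symmetries of $s$ obtained by composing gluing maps along chains of sides from $s$ back to $s$. An arc with the same ends as $s$ can be transported consistently to the whole class exactly when it is $G_s$-invariant.

\begin{proposition}\label{BendProp}
The bendings of $\{g_iQ\}$ are obtained by choosing a $G_s$-invariant arc for each class, such that the four resulting sides bound a disc of area $4\pi/f$. A class is curved in some bending if and only if $G_s$ does not contain the reflection in the great circle of $s$.
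\end{proposition}

\begin{proof}
Invariance says that the new tile fits. So the first statement follows from Lemma \ref{RepLem}.

An arc invariant under the reflection, with both ends fixed, is straight. If the reflection is not in $G_s$, then $G_s$ is trivial, or is generated by the half-turn of $s$ or by the reflection in its perpendicular bisector. So there are curved $G_s$-invariant arcs arbitrarily $C^1$-close to $s$. For these the new boundary is simple and encloses area $<8\pi/f$. Lemma \ref{RepLem} gives the bending.
\end{proof}

We now show that every tiling in the theorem can be bent.

\begin{case*}[Kites and rhombi]
The tile has a reflection symmetry, so we may choose all $g_i$ to be rotations. Then no $G_s$ contains a reflection, and all sides can be curved.
\end{case*}

\begin{case*}[Earth map tilings and the subdivision of the cube]
The sides $AB$ and $AD$ are glued only to each other, by one rotation about $A$. So $G_{AB}$ is trivial, and $AB$ can be bent without any symmetry.
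\end{case*}

\begin{case*}[Flip modifications]
All $CD$-edges are half-turn edges, so $CD$ can be bent into an $r$-symmetric arc.
\end{case*}

\begin{case*}[The tiling \eqref{S3}]
Suppose $CD$ of some tile is a mirror edge. Both its ends are $\gamma^2\delta^2$, with $\gamma\vert\delta$ along the $\bm a$-edges. So the tile has $\alpha\vert\beta$ at $A$ along $DA$, and at $B$ along $BC$. Both vertices are $\alpha\beta^2$. The tile across $AB$ then has $\beta$ at both ends, which is impossible. Hence all $CD$-edges are half-turn edges, and $CD$ can be bent into an $r$-symmetric arc.
\end{case*}

\begin{case*}[The tilings \eqref{S1} and \eqref{S2}]
Draw the arrows of pattern (II). We claim that they are opposite along every $\bm a$-edge. There is no $\beta\vert\beta$, so no edge at $\alpha^{f/4}$ glues $AB$ to $AB$. Each edge there consequently glues $AB$ to $AD$, with opposite arrows. These are all the edges with $\alpha\vert\alpha$.

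An edge with parallel arrows must therefore have $\alpha\vert\beta$ at the heads. No vertex contains both $\gamma$ and $\delta$, so the edge glues $DA$ to $AB$ and has $\alpha\vert\delta$ at the tails. This is impossible in \eqref{S2}. In \eqref{S1}, the $f/2$ edges at the vertices $\alpha^{f/4}$ lead to all $f/2$ vertices $\alpha\beta\delta^2$. So at each of these, the side $AB$ of $\beta$ lies between $\beta$ and $\delta$, and not between $\beta$ and $\alpha$. This proves the claim.

Now bend $DA$ and $AB$ slightly into one $r$-symmetric arc, and $BC$ into its mirror image. Each gluing map of $\bm a$-sides exchanges the banks and takes tail to head. So the new tile fits, and Lemma \ref{RepLem} gives the bending.
\end{case*}

\subsection{Earth Map Tilings That Cannot Be Straightened}

Let $f\ge6$ be even and $\alpha=4\pi/f$. Start from a straight earth map tiling, for example the one by kites, with $A$ at the north pole. Choose longitudes so that the half-turns of $BC$ and $CD$ have their axes at longitudes $0$ and $\alpha/2$.

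The points with trivial stabiliser in $D_{f/2}$ form a connected open set, which contains $B$. So a $D_{f/2}$-equivariant diffeomorphism, fixing the poles, moves $B$ to the point of the equator at a small longitude $\varepsilon>0$. The image of the tiling is an earth map tiling. Its corners $B,C,D$ lie on the equator, at longitudes $\varepsilon,-\varepsilon,\alpha+\varepsilon$.

Suppose this tiling is a bending of a straight tiling with tile $Q$. Then $AB$ and $AD$ are quarter circles in $Q$. The sides $BC$ and $CD$ lie on the equator, and together form the arc from $B$ to $D$ through $C$. This arc has length $2\pi-\alpha$. So $Q$ has area $2\pi\pm\alpha$, which is not $4\pi/f$.

The earth map tilings must therefore be listed separately. This completes the proof of the theorem.

\end{document}
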